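\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\swapnumbers
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem*{Theorem*}{Theorem}
\newcommand*\RR{\mathbb{R}}
\newcommand*\Se{\mathbb{S}}
\newcommand*\bLP{\mathrm{b}_{\mathrm{LP}}}
\newcommand*\bD{\mathrm{b}_{\mathrm{D}}}
\newcommand*\bL{\mathrm{b}_{\Lambda}}
\newcommand*\cE{\mathcal{E}}
\newcommand*\cD{\mathcal{D}}
\newcommand*\eps{\varepsilon}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\Exc{Exc}

\title{Lower bounds for spherical cubature formulas\\ using lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Linear Programming bound is not asymptotically sharp for spherical designs on $\Se^8$ and $\Se^{24}$, although its analogue in flat space is attained by the $E_8$ and Leech lattices. Designs of large strength on these spheres exceed the bound by a constant factor, and every cubature formula has a correspondingly small weight. The main step is a uniqueness theorem: each of the two lattices is determined, point by point, by the gap in its Fourier transform.
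\end{abstract}

\section{Introduction}

Let $\Se^{n-1}$ be the unit sphere of $\RR^n$, $n\ge3$, and let $\sigma$ be its invariant probability measure. A finite set $X\subset\Se^{n-1}$ and a function $W:X\to\RR_{>0}$ form a \emph{cubature formula of strength $t$} if
\[
 \sum_{x\in X}W(x)\,P(x)=\int P\,d\sigma \tag{CF}
\]
for all polynomials $P$ of degree at most $t$. We speak of its \emph{nodes} $x$, its \emph{weights} $W(x)$ and its \emph{size} $|X|$. When $W$ is constant, $X$ is a \emph{spherical $t$-design}.

For fixed $n$, the least size of a $t$-design has order $t^{n-1}$. The lower bound is the Delsarte bound $\bD(n,t)$ of \cite{DGS}, and the upper bound is proved in \cite{BRV}. The leading constant is not known for any $n\ge3$.

The Delsarte bound and its improvement by Yudin \cite{Yudin} are both instances of the \emph{Linear Programming bound} $\bLP(n,t)$, recalled in Section~\ref{SectLP}. This is the standard against which de la Harpe, Pache and Venkov \cite{HPV} measure their formulas built from lattices. It is attained by a few exceptional designs, such as the minimal vectors of the $E_8$ and Leech lattices and the vertices of the $600$-cell. The Delsarte bound is never attained for large $t$ \cite{BD}. One may therefore ask whether $\bLP$ at least gives the right leading constant.

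Seen at the scale $1/t$, a cubature formula on $\Se^d$ looks like a measure on $\RR^d$ whose Fourier transform vanishes on a punctured ball. The corresponding linear program is that of Cohn and Elkies \cite{CE}. For $d=8$ and $d=24$ it is solved exactly by a lattice \cite{Via,CKMRV}. So these are dimensions in which a positive answer could be expected. Indeed, small caps can be packed on these spheres with asymptotically optimal density by laying down large pieces of the lattice, at a negligible cost along the seams. The purpose of this paper is to prove that, for designs, the answer is negative.

From now on $d$ is $8$ or $24$. We write $\Lambda$ for the $E_8$ lattice or the Leech lattice, $\rho=\sqrt2$ or $2$ for the length of its minimal vectors, and $\Delta=\pi^4/384$ or $\pi^{12}/12!$ for its packing density. Set
\[
 \bL(t)=\frac{2}{\Delta\,d!}\Bigl(\frac t2\Bigr)^d\sim\frac{\bD(d+1,t)}{\Delta}.
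\]

\paragraph{\boldmath Results on $\Se^8$ and $\Se^{24}$}

\begin{Theorem*}[Spheres]
There exist $c>0$ and $t_0$ such that every cubature formula $(X,W)$ of strength $t\ge t_0$ on $\Se^d$ satisfies
\[
 \frac1{\min W}\ \ge\ (1+c)\max\bigl\{\bL(t),\ \bLP(d+1,t)\bigr\}.
\]
In particular, for $t\ge t_0$:
\begin{enumerate}
\item[(i)] every spherical $t$-design on $\Se^d$ has size at least $(1+c)\,\bLP(d+1,t)$;
\item[(ii)] no cubature formula of strength $t$ on $\Se^d$ attains the Linear Programming bound.
\end{enumerate}
\end{Theorem*}

For comparison, here are the ratios to the Delsarte bound as $t\to\infty$.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
sphere & Yudin bound & Linear Programming & size of a design\\\hline\hline
$\Se^8$ & $\approx3.43$ & $\le\Delta^{-1}\approx3.94$ & $>\Delta^{-1}$\\\hline
$\Se^{24}$ & $\approx292$ & $\le\Delta^{-1}\approx518$ & $>\Delta^{-1}$\\\hline
\end{tabular}
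\end{center}
We know of no earlier lower bound for unrestricted spherical designs which exceeds $\bLP$ by a constant factor for an infinite sequence of parameters. For the value of $\bLP$ when $n$ and $t$ grow together, see \cite{Salmon}.

The result is limited in three ways. It concerns two dimensions only. The constant $c$ comes from compactness and is not explicit. And it leaves open whether formulas having some small weights can reach the size $(1+o(1))\,\bLP$.

\paragraph{\boldmath Results in $\RR^8$ and $\RR^{24}$}

Let $B(z,r)$ be the open ball of centre $z$ and radius $r$, and $B_r=B(0,r)$. The \emph{spectrum} of a function $h$ is the support of $\hat h(\xi)=\int h(y)e^{-2\pi i\xi\cdot y}dy$. A \emph{flat formula} is a locally finite measure $\mu=\sum_y w(y)\delta_y$ on $\RR^d$, with all weights $w(y)\ge1$, such that
\[
 \int h\,d\mu=\int h(y)\,dy \tag{FF}
\]
for every Schwartz function $h$ with spectrum in $B_\rho$. A \emph{copy} of $\Lambda$ is its image under an isometry of $\RR^d$. The counting measure $\mu_L$ of a copy $L$ is a flat formula, by Poisson summation.

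\begin{Theorem*}[Flat space]
Every flat formula is the counting measure of a copy of $\Lambda$.
\end{Theorem*}

No periodicity or stationarity is assumed, and the conclusion admits no exceptional set of density zero. The corresponding statement for packings is false, since a ball can always be removed. Some condition on the weights is needed, as the average of two copies shows.

The optimality of the spectral gaps of these lattices is the subject of \cite{CCV}. It follows from the usual complementary slackness of \cite{CE} that a flat formula resembles $\Lambda$ at most places; see \cite{BRR} for stability results of this type for packings. We claim no novelty for that step. What has to be added is that there are no seams or other defects at all. The theorem on spheres then follows, because a sphere of even dimension cannot be covered by a lattice without defects.

The proof is an improvement of the excess from one scale to the next, in the manner of De Giorgi. It rests on two opposite inequalities. The spectral gap forbids a local copy of $\Lambda$ to be stretched along any minimal vector; this is a version of Julia's boundary form of the Schwarz lemma. Linear Programming forbids it to be compressed in volume. Hence both inequalities are nearly equalities, and this controls the formula outside the region where it was known to resemble $\Lambda$. Small inclusions of other structures are controlled by the multilinear restriction theorem of \cite{BCT}. We also use that the minimal vectors of $\Lambda$ form a design of high strength.

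\section{The Linear Programming bound for large strengths}\label{SectLP}

For $F:[-1,1]\to\RR$ continuous, let $F_k$ be the eigenvalue of the operator $h\mapsto\int F(x\cdot y)h(y)\,d\sigma(y)$ on the spherical harmonics of degree $k$. Then $\bLP(d+1,t)$ is the supremum of $F(1)/F_0$ over the nonzero $F\ge0$ with $F_k\le0$ for $k>t$.

Let $K_t$ be the reproducing kernel of the polynomials of degree at most $t$ in $L^2(\sigma)$. For $F$ as above we have $F_k\le F_0$ for all $k$. So, for any finitely supported $m\ge0$ on $\Se^d$,
\[
 F(1)\sum_x m(x)^2\le\sum_{x,y}m(x)m(y)F(x\cdot y)\le F_0\sum_{x,y}m(x)m(y)K_t(x,y). \tag{1}
\]
For a cubature formula and $m=W$, the last sum is $1$. Thus $|X|\ge\bLP$, and equality forces equal weights. Claims (i) and (ii) therefore follow from the main assertion of Theorem (Spheres).

Observe that $\bL(t)$ is the volume of the $d$-sphere of radius $t/(2\pi\rho)$.

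\begin{Proposition}\label{LPlimit}
We have $\limsup_{t\to\infty}\bLP(d+1,t)/\bL(t)\le1$.
\end{Proposition}

\begin{proof}
Fix $\rho'<\rho$. Dilate the sphere to radius $t/(2\pi\rho')$, so that its volume is $v_t=(\rho/\rho')^d\,\bL(t)$, and use exponential coordinates at a point. By the Mehler--Heine formula \cite[Theorem 8.1.1]{Szego}, $K_t(y,y')/v_t$ tends locally uniformly to $\int_{B_{\rho'}}e^{2\pi i\xi\cdot(y-y')}d\xi$. Apply (1) to $m=\varphi\mu_\Lambda$, with $\varphi\ge0$ smooth and compactly supported:
\[
 \limsup_{t\to\infty}\frac{\bLP}{v_t}\le\frac{\int_{B_{\rho'}}|\widehat{\varphi\mu_\Lambda}|^2}{\sum_{\lambda\in\Lambda}\varphi(\lambda)^2}.
\]
Replace $\varphi$ by $\varph$$i(\cdot/s)$. By Poisson summation, the numerator and the denominator are both equivalent to $s^d\int\varphi^2$ as $s\to\infty$. Finally let $\rho'\to\rho$.
\end{proof}

\section{The two lattices}\label{SectLattices}

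We use the following facts from \cite{CS}. The lattice $\Lambda$ is, up to isometry, the only even unimodular lattice of dimension $d$ with no nonzero vector shorter than $\rho$. Its covering radius is $\rho/\sqrt2$. It is generated by its set $V$ of minimal vectors, and $V/\rho$ is a spherical design of strength $7$ if $d=8$, and $11$ if $d=24$. In particular $\sum_{v\in V}v\otimes v$ is a multiple of the identity, and no nonzero quadratic form vanishes on $V$.

\begin{Lemma}\label{Caps}
There are $c_0,C>0$ such that, for all unit vectors $p$ and $e$:
\begin{enumerate}
\item[(i)] some $v\in V$ satisfies $v\cdot p>\frac25\rho$ and $|v\cdot e|\ge c_0$;
\item[(ii)] $\dist(y,\Lambda)\le C\max\bigl\{|1-e^{2\pi iv\cdot y}|:v\in V,\ |v\cdot e|\ge c_0\bigr\}$ for all $y\in\RR^d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $j=1$ if $d=8$ and $j=3$ if $d=24$. Put $s=x\cdot p$ and
\[
 P(x)=(x\cdot e)^2\,(s-\tfrac25)\,s^{2j}(s+\tfrac12)^2 .
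\]
The degree of $P$ is the strength of $V/\rho$. The mean of $(x\cdot e)^2$ at fixed $s$ is a nonnegative combination of $1-s^2$ and $s^2$. The even part of $(s-\frac25)(s+\frac12)^2$ is $\frac35(s^2-\frac16)$. On the unit sphere of $\RR^d$, the means of $s^2$ with respect to the weights $s^{2j}(1-s^2)$ and $s^{2j+2}$ are $\frac{2j+1}{2j+d+2}$ and $\frac{2j+3}{2j+d+2}$, and both exceed $\frac16$. So $P$ has a positive integral, and $P(v/\rho)>0$ for some $v\in V$. Claim (i) follows by compactness.

Let $v'\in V$ be orthogonal to $e$, and apply (i) with $p=v'/\rho$. By integrality, the vector $v$ obtained satisfies $v\cdot v'=\rho^2/2$. Thus $v'$ is the sum of the minimal vectors $v$ and $v'-v$, and neither is orthogonal to $e$. After decreasing $c_0$, it follows that the $v\in V$ with $|v\cdot e|\ge c_0$ generate $\Lambda$. Since $\Lambda$ is its own dual, this gives (ii).
\end{proof}

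By \cite[Theorem 3]{Via} and \cite[Section 4]{CKMRV}, there is a radial Schwartz function $g$ such that, with $f=\hat g$:
\begin{itemize}
\item $f(0)=g(0)=1$, and $g(\xi)\le0$ for $|\xi|\ge\rho$;
\item $f\ge0$, and $f(y)=0$ exactly when $|y|^2$ is an even integer $\ge\rho^2$.
\end{itemize}
Poisson summation shows that $g$ vanishes on $\Lambda\setminus\{0\}$, so that
\[
 \sum_{\lambda\in\Lambda}f(y-\lambda)=1\qquad\text{for all }y. \tag{2}
\]
Differentiating $\sum_\lambda g(s\lambda)=s^{-d}\sum_\lambda f(\lambda/s)$ at $s=1$ shows that the radial derivative of $g$ at $|\xi|=\rho$ is negative.

Fix $k_0\in(0,\rho/2)$ so small that $|g(\xi)|\ge c\,(|\xi|-\rho)$ for $\rho\le|\xi|\le\rho+k_0$, and that moving each vector of a basis contained in $V$ by at most $2k_0$ leaves a basis. Fix a Schwartz function $\chi$ with spectrum in $B_{k_0}$ and $0\le\hat\chi\le1=\hat\chi(0)$. Put $\chi_v(y)=\chi(y)e^{2\pi iv\cdot y}$. Fix also a radial Schwartz function $\beta>0$ with spectrum in $B_{1/2}$.

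Applying (FF) to translates of $\beta$, we see that a flat formula has uniformly bounded mass in unit balls, and has a node in every ball of some fixed radius. It follows that the set of flat formulas is compact for vague convergence. Moreover, (FF) holds for every continuous $h$ with spectrum in $B_\rho$ whose suprema over the unit cubes of a grid are summable: apply it to $h\,\beta(s\,\cdot)$ and let $s\to0$.

The \emph{slack} of $\mu$ at a node $y$ is
\[
 (f*\mu)(y)-1=w(y)-1+\sum_{y'\ne y}w(y')f(y-y')\ \ge0 .
\]
A node $y$ is \emph{$\ell$-calm} if the slack is at most $1/\ell$ at all nodes of $B(y,\ell)$. Fix a half-open Voronoi cell $\Omega$ of $\Lambda$.

\begin{Lemma}\label{Compact}
The following hold uniformly for all flat formulas $\mu$.
\begin{enumerate}
\item[(i)] Given $\eta,R>0$, there is $\ell$ with the following property. If $y$ is $\ell$-calm, then all nodes of $B(y,R)$ are within $\eta$ of one copy of $\Lambda$, and $(\chi_v*\mu)(y)$ is within $\eta$ of the real interval $[0,1]$ for all $v\in V$.
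\item[(ii)] There is $\ell_0\ge10$ with the following property. If $\lambda\in\Lambda$ and all nodes of $B(\lambda,\ell_0)$ are within $1/\ell_0$ of $\Lambda$, then $\lambda+\Omega$ contains exactly one node, and its weight is less than $2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By compactness it is enough to identify the limit cases.

For (i), suppose that $0$ is a node and that the slack vanishes everywhere. Then the weights are $1$ and the squared distances between nodes are even and $\ge\rho^2$. So the nodes generate an even lattice $L$ of rank $d$, whose covolume is at least $1$. For $h=\beta(s\,\cdot)$ with $s$ small,
\[
 \int h\,dy=\int h\,d\mu\le\sum_{y\in L}h(y)=\frac{\int h\,dy}{\operatorname{covol}L}.
\]
Hence $\mu=\mu_L$, and $L$ is a copy of $\Lambda$. Finally $(\chi_v*\mu_L)(0)=\sum_{\xi\in L}\hat\chi(\xi-v)$, and at most one term is nonzero.

For (ii), suppose that $\mu$ is supported on $\Lambda$. The Fourier transform of $\mu-\mu_\Lambda$ is $\Lambda$-periodic and vanishes on $B_\rho$, whose translates cover $\RR^d$. So $\mu=\mu_\Lambda$.
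\end{proof}

\section{Comparison of a flat formula with the lattice}\label{SectLocal}

Let $\mu$ be a flat formula, $\nu=\mu-\mu_\Lambda$, and $D(y)=\dist(y,\Lambda)$. We fix a small $\delta\in(0,1/\ell_0)$, specified in Proposition~\ref{Linear}. A node $y$ is \emph{far} if $D(y)>\delta$. A point $\lambda\in\Lambda$ is \emph{regular} if $B(\lambda,\ell_0)$ contains no far node. In that case $\lambda+\Omega$ contains a single node $y$, and we set
\[
 u(\lambda)=w(y)(y-\lambda),\qquad\eps(\lambda)=w(y)-1,\qquad\iota(\lambda)=0 .
\]
If $\lambda$ is not regular, we set $u(\lambda)=0$ and $\eps(\lambda)=\iota(\lambda)=1$. Thus $|u|\le2\delta$ and $\iota\le\eps\le1$. By Taylor's formula, with a constant independent of $\delta$,
\[
 \int_{\lambda+\Omega}h\,d\mu=(1+\eps(\lambda))\,h(\lambda)+\nabla h(\lambda)\cdot u(\lambda)
 +O\bigl((|u(\lambda)|^2+\iota(\lambda))\,\|h\|_{C^2(B(\lambda,\rho))}\bigr). \tag{3}
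\]

Fix $M>d+4$. For a centre $z$ and a large radius $r$, put
\begin{gather*}
 \varphi(y)=\beta\Bigl(\frac{y-z}r\Bigr),\qquad\Phi=\varphi^2,\qquad I=\int\Phi\asymp r^d,\qquad
 \omega(y)=\Bigl(1+\frac{|y-z|}r\Bigr)^{-M},\\
 \cE(z)=r^{-d}\int\omega D^2\,d\mu,\qquad U(z)=I^{-1}\sum_\lambda\Phi(\lambda)\,u(\lambda).
\end{gather*}
So $\cE$ is a local excess and $U$ is a smoothed displacement. The functions $\varphi$ and $\Phi$ have spectrum in $B_{1/r}$, and their derivatives of order $j$ are $O(r^{-j}\omega)$. We have
\[
 \sum_\lambda\omega\,(|u|^2+\iota)\le Cr^d\,\cE(z). \tag{4}
\]
Constants $C$ and $c$ may depend on the choices fixed so far, but never on $\mu$, $z$ or $r$. The radius $r$ is always assumed larger than a constant.

\begin{Lemma}\label{Gauss}
Let $\Xi=\sum_\lambda\Xi_\lambda$ be a distribution such that $|\Xi_\lambda(h)|\le c_\lambda\|h\|_{C^2(B(\lambda,\rho))}$, with $\sum c_\lambda<\infty$. Then $\int_{B_{2\rho}}|\hat\Xi|^2\le C\sum c_\lambda^2$.
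\end{Lemma}

\begin{proof}
The convolution of $\Xi$ with a fixed Gaussian is bounded by $C\sum c_\lambda e^{-|y-\lambda|}$. Take the $L^2$ norm and apply Plancherel's theorem.
\end{proof}

\subsection{The Linear Programming inequality}

Let $N=\widehat{\varphi\nu}$. By (FF), $N$ vanishes on $B_{\rho-1/r}$. Define
\[
 S(z)=\sum_yw(y)(w(y)-1)\Phi(y)+\sum_{y\ne y'}w(y)w(y')\varphi(y)\varphi(y')f(y-y')+\int_{|\xi|>\rho}|g|\,|N|^2 .
\]
All three terms are nonnegative.

\begin{Proposition}\label{LPlocal}
We have
\[
 \int_{B_{2\rho}}|N|^2\le Cr^d\,\cE(z)\qquad\text{and}\qquad S(z)\le I\Div U(z)+Cr^{d-1}\cE(z).
\]
\end{Proposition}

\begin{proof}
By (3), (4) and Lemma~\ref{Gauss}, the function $N$ differs from $\sum_\lambda\varphi(\lambda)\eps(\lambda)e^{-2\pi i\xi\cdot\lambda}$ by a function whose squared $L^2$ norm on $B_{2\rho}$ is at most $Cr^d\cE$. This sum is $\Lambda$-periodic and $N$ vanishes on $\Omega$. The first estimate follows.

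Put $\psi(y)=\varphi(y)\sum_\lambda\varphi(\lambda)f(y-\lambda)$. Expand
\[
 \int g|N|^2=\iint f(y-y')\varphi(y)\varphi(y')\,d\nu(y)\,d\nu(y'),
\]
and use $\sum_\lambda\Phi(\lambda)=\int\Phi\,d\mu$. This gives
\[
 S(z)=\int_{B_\rho}g|N|^2+2\int(\psi-\Phi)\,d\mu .
\]
On the shell $\rho-1/r\le|\xi|\le\rho$ we have $|g|\le C/r$, so the first term is $O(r^{d-1}\cE)$. By (2),
\[
 (\psi-\Phi)(y)=\varphi(y)\sum_\lambda(\varphi(\lambda)-\varphi(y))f(y-\lambda).
\]
This function and its first two derivatives are $O(\omega/r)$. It vanishes on $\Lambda$, and its gradient there is $-\frac12\nabla\Phi$, because $\nabla f=0$ on $\Lambda$. By (3) and (4), the second term is
\[
 -\sum_\lambda\nabla\Phi(\lambda)\cdot u(\lambda)+O(r^{d-1}\cE)=I\Div U(z)+O(r^{d-1}\cE).\qedhere
\]
\end{proof}

If $\ell$ is fixed and $r$ is large, each node of $B(z,2r)$ with slack greater than $1/\ell$ contributes at least $c/\ell$ to $S(z)$. Therefore
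\[
 \#\{\text{nodes of $B(z,r)$ which are not $\ell$-calm}\}\le C_\ell\,S(z). \tag{5}
\]
Since $u$ and $\cE$ are bounded, Proposition~\ref{LPlocal} gives $S(z)\le Cr^{d-1}$. Hence, \emph{for each $\ell$, every ball of some fixed radius contains an $\ell$-calm node}.

\subsection{The opposite inequality}

For $v\in V$, let $\partial_v=v\cdot\nabla$ and
\begin{gather*}
 \theta(y)=2\pi v\cdot y,\qquad\theta'(y)=\theta(y)-2\pi r^{-2}\,v\cdot(y-z),\\
 \kappa(y)=\frac1\pi\int_{|s|\ge r}\Phi(y+sv)\,\frac{ds}{s^2},\qquad T_v(z)=\int(1-\cos\theta')\,\kappa\,d\mu\ \ge0 .
\end{gather*}
The weight $\kappa$ decays only quadratically along the line $z+\RR v$. This is what will carry information outwards.

\begin{Proposition}\label{Hopf}
For every $v\in V$,
\[
 S(z)+T_v(z)+r^d\,|v\cdot\partial_vU(z)|\le Cr^{d-1}\Bigl(\cE(z)+\frac1r\Bigr).
\]
\end{Proposition}

\begin{proof}
Let $A$ be the Fourier multiplier with symbol $2\pi|v\cdot k|$. Then
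\[
 A\Phi(y)=\frac1{2\pi}\int_\RR\frac{2\Phi(y)-\Phi(y+sv)-\Phi(y-sv)}{s^2}\,ds=-\kappa(y)+O\Bigl(\frac{\omega(y)}r\Bigr).
\]
The function $h=A\Phi+i\partial_v\Phi$ has integral $0$, and its spectrum lies in $\{|k|\le1/r,\ v\cdot k\le0\}$. The spectrum of $e^{i\theta'}h$ is the translate of that of $h$ by $(1-r^{-2})v$. It avoids $0$, and it lies in $B_\rho$ because $(1-r^{-2})^2\rho^2+r^{-2}<\rho^2$. So (FF) gives $\int(1-e^{i\theta'})h\,d\mu=0$. The real part of this identity is
\[
 \int\sin\theta'\,\partial_v\Phi\,d\mu=-\int(1-\cos\theta')\,A\Phi\,d\mu .
\]
Now $|\theta-\theta'|\le C|y-z|/r^2$ and $1-\cos\theta\le CD^2$. Hence
\[
 \int\sin\theta\,\partial_v\Phi\,d\mu=T_v(z)+O(r^{d-1}\cE+r^{d-2}).
\]
By (3) and (4), the left side equals
\[
 2\pi\sum_\lambda\partial_v\Phi(\lambda)\,v\cdot u(\lambda)+O(r^{d-1}\cE)=-2\pi I\,v\cdot\partial_vU(z)+O(r^{d-1}\cE).
\]
We have proved that
\[
 -2\pi I\,v\cdot\partial_vU(z)=T_v(z)+O(r^{d-1}\cE+r^{d-2}). \tag{6}
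\]
Since $\Div U$ is a positive multiple of $\sum_vv\cdot\partial_vU$, Proposition~\ref{LPlocal} yields
\[
 S+c\sum_vT_v\le Cr^{d-1}(\cE+1/r).
\]
This bounds $S$ and each $T_v$, and then (6) bounds $v\cdot\partial_vU$.
\end{proof}

\subsection{The number of defects}

We use the multilinear restriction theorem in the following form \cite[Theorem 1.16 and Lemma 2.2]{BCT}. Let $\Sigma_1,\dots,\Sigma_d$ be small closed caps of a sphere, such that any choice of one normal to each is linearly independent. Let $R\ge1$, and let $F_i\in L^2(\RR^d)$ have spectrum within $1/R$ of $\Sigma_i$. Then, for every $\eta>0$ and every $x$,
\[
 \int_{B(x,R)}\prod_{i=1}^d|F_i|^{2/(d-1)}\le C_\eta\,R^{\eta-d/(d-1)}\prod_{i=1}^d\|F_i\|_2^{2/(d-1)}. \tag{7}
\]

Set $b=1/(2d^2)$.

\begin{Proposition}\label{Defects}
Let $r^{-d-1}\le\cD\le1$. Assume that $\cE(z)\le\cD$ and $S(z)\le r^{d-1}\cD$. Then, for every $\eta>0$,
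\[
 \sum_{\lambda\in B(z,r/2)}\eps(\lambda)\le C_\eta\bigl(r^{d-1}\cD+r^{d+\eta}\cD^{1+b}\bigr).
\]
\end{Proposition}

\begin{proof}
The regular points contribute at most $CS(z)$, by the first term of $S$. For the other points, it is enough to count the far nodes of $B(z,r)$. By (5), we need only count those which are $\ell$-calm, for a fixed large $\ell$.

Let $y$ be such a node. By Lemma~\ref{Caps}(ii), the $v\in V$ with $|1-e^{2\pi iv\cdot y}|\ge c\delta$ lie in no hyperplane, so they contain a basis $v_1,\dots,v_d$. We have $(\chi_v*\mu_\Lambda)(y)=e^{2\pi iv\cdot y}$. A complex number $\zeta$ of modulus $1$ is at distance at least $\frac12|1-\zeta|$ from $[0,1]$. So Lemma~\ref{Compact}(i) gives $|(\chi_{v_i}*\nu)(y)|\ge c$ for all $i$, if $\ell$ is large enough.

Let $F_v=\chi_v*(\varphi\nu)=\varphi\,(\chi_v*\nu)+O(1/r)$. Its gradient is bounded. Hence all the $|F_{v_i}|$ exceed a constant $2c_1>0$ on a ball of fixed radius around $y$. There are finitely many bases in $V$, so it remains to bound, for each basis, the volume of
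\[
 Z=\{x\in B(z,2r):|F_{v_i}(x)|\ge2c_1\text{ for all }i\}.
\]

Let $K=\cD^{-b}\le\sqrt r$. Write $F_v=F_v'+F_v''$, where $\widehat{F_v'}$ is the restriction of $\widehat{F_v}=\hat\chi(\cdot-v)N$ to $|\xi|\le\rho+K/r$. By the third term of $S$ and the choice of $k_0$,
\[
 \|F_v''\|_2^2\le C(r/K)S(z)\le Cr^d\cD^{1+b}.
\]
This bounds the volume of the set where some $|F''_{v_i}|$ exceeds $c_1$.

On the rest of $Z$, all the $|F'_{v_i}|$ are at least $c_1$. The spectrum of $F'_v$ is within $K/r$ of a cap around $v$ on the sphere of radius $\rho$, and $\|F'_v\|_2^2\le Cr^d\cD$ by Proposition~\ref{LPlocal}. Cover $B(z,2r)$ by $O(K^d)$ balls of radius $r/K$ and apply (7) to each. The volume in question is at most
\[
 C_\eta\,K^d\,r^\eta\Bigl(\frac Kr\,r^d\cD\Bigr)^{d/(d-1)}=C_\eta\,r^{d+\eta}\,\cD^{1+1/(2d-2)}\le C_\eta\,r^{d+\eta}\,\cD^{1+b}.\qedhere
\]
\end{proof}

\subsection{High frequencies of the displacement}

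\begin{Proposition}\label{Linear}
If $\delta$ is small enough, then for every affine vector field $a$,
\[
 \sum_{\lambda\in B(z,r)}|u-a|^2\le C\sum_\lambda\omega\,(|a|^4+\eps)+C\int\omega\,|U-a|^2\,dy+Cr^{d-2}\cE(z).
\]
\end{Proposition}

\begin{proof}
Let $Q$ be a large constant, $r_1=Qr$, $\varphi_1(y)=\beta((y-z)/r_1)$, and
\[
 G(\xi)=\sum_\lambda\varphi_1(\lambda)\,(u-a)(\lambda)\,e^{-2\pi i\xi\cdot\lambda}.
\]
This function is $\Lambda$-periodic. By Poisson summation, the field $a$ does not contribute to $G(\xi)$ when $\dist(\xi,\Lambda)\ge1/r_1$. For such $\xi$, formula (3) gives
\[
 \widehat{\varphi_1\nu}(\xi)=-2\pi i\,\xi\cdot G(\xi)+\hat\Xi(\xi),
\]
where $\Xi$ is as in Lemma~\ref{Gauss}, with
\[
 c_\lambda=C_0\,\varphi_1(\lambda)\,(|u|^2+\eps)+C\,\omega\,(|u|+\iota)/r .
\]
Here $C_0$ does not depend on $\delta$. The left side vanishes for $|\xi|<\rho-1/r_1$.

Let $k\in\Omega$ with $|k|\ge25/r_1$, and let $v\in V$ satisfy $v\cdot k>\frac25\rho|k|$. Since $|k|\le\rho/\sqrt2$,
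\[
 |k-v|^2\le\rho^2-0.09\,\rho|k|<(\rho-1/r_1)^2 .
\]
Using $\xi=k$ and $\xi=k-v$, we obtain $2\pi|v\cdot G(k)|\le|\hat\Xi(k)|+|\hat\Xi(k-v)|$. By Lemma~\ref{Caps}(i), these inequalities control $|G(k)|$. Parseval's formula and (4) now give
\[
 \sum_\lambda\varphi_1^2\,|u-a|^2\le C_1\sum_\lambda\varphi_1^2\,(|u|^4+\eps)+Cr^{d-2}\cE+\int_{|k|\le25/r_1}|G|^2,
\]
with $C_1$ independent of $\delta$ and $M$. We have $|u|^4\le16\delta^2|u-a|^2+4|a|^4$. We choose $\delta$ with $32C_1\delta^2\le1$, and absorb the corresponding term on the left.

Finally, let $|k|\le25/r_1$. The function $\varphi_1(y)e^{-2\pi ik\cdot y}$ has spectrum in $B_{26/r_1}$. If $Q$ is large, the Fourier transform of the even kernel $I^{-1}\beta(\cdot/r)^2$ is at least $\frac12$ on this ball. So the function is the convolution of this kernel with some $h_k$ satisfying $|h_k|\le C\omega$. The same kernel maps $(u-a)\mu_\Lambda$ to $U-a$. Therefore $G(k)=\int h_k\,(U-a)$, and $|G(k)|^2\le Cr^d\int\omega|U-a|^2$. The ball $|k|\le25/r_1$ has volume $O(r^{-d})$, and this ends the proof.
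\end{proof}

\section{Uniqueness in flat space}\label{SectFlat}

For a copy $L$ of $\Lambda$, set
\[
 \Exc(o,R,L)=R^{-d}\int_{B(o,R)}\dist(y,L)^2\,d\mu(y).
\]

\begin{Proposition}\label{Step}
There is $R_0$ with the following property. If $R\ge R_0$ and $\Exc(o,R,L)\le R^{-1/2}$, then there is an isometry $\tau$ such that
\[
 \Exc(o,2R,\tau L)\le(2R)^{-1/2}\qquad\text{and}\qquad|\tau y-y|\le R^{-1/5}\ \text{ on }B(o,R).
\]
\end{Proposition}

\begin{proof}
We may assume that $L=\Lambda$. Let $E=R^{-1/2}$ and $r=R^{1-\eta}$, where $\eta>0$ is small and depends only on $d$. We write $x\lesssim y$ for $x\le C_\eta R^{C'\eta}y$, where $C'$ depends only on $d$. Choose $M$ with $\eta(M-d-4)\ge2$. In the sums weighted by $\omega$ below, the points at distance $\ge cR$ from $z$ are then negligible.

\smallskip
\emph{Step 1: $\Exc(o,10R,\Lambda)\lesssim E$.} Suppose that $\Exc(o,R',\Lambda)\lesssim E$ for some $R'\in[R,10R]$. We show that the same holds with $(1+c_2)R'$ in place of $R'$, for a constant $c_2>0$. A bounded number of repetitions then proves the claim.

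Let $R'\le|y_0-o|\le(1+c_2)R'$, let $e$ be the direction of $y_0-o$, and let $v\in V$ satisfy $|v\cdot e|\ge c_0$. Let $z$ be the point of the line $y_0+\RR v$ nearest to $o$. If $c_2$ is small, then $|z-o|\le(1-c_2)R'$. So $\cE(z)\lesssim E$, and Proposition~\ref{Hopf} gives $T_v(z)\lesssim R^{d-1}E$.

On $B(y_0,r)$ we have $\kappa\ge cr/R^2$ and $|\theta-\theta'|\le CR/r^2\lesssim1/R$. Consequently
\[
 \int_{B(y_0,r)}(1-\cos2\pi v\cdot y)\,d\mu\lesssim R^dE .
\]
By Lemma~\ref{Caps}(ii), the same bound holds for $\int_{B(y_0,r)}D^2d\mu$. The shell is covered by $\lesssim1$ such balls.

\smallskip
\emph{Step 2: defects.} For $z\in B(o,9R)$, Step 1 and Proposition~\ref{Hopf} give
\[
 \cE(z)\lesssim E,\qquad S(z)\lesssim R^{d-1}E,\qquad|v\cdot\partial_vU(z)|\lesssim E/R\quad(v\in V). \tag{8}
\]
Apply Proposition~\ref{Defects} with $E\le\cD\lesssim E$. Since $1/R=E^2$, we obtain
\[
 \sum_{\lambda\in B(o,8R)}\eps(\lambda)\lesssim R^dE^{1+b}.
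\]

\emph{Step 3: the rigid motion.} No nonzero quadratic form vanishes on $V$. So (8) shows that the symmetric part of $\nabla U$ is $\lesssim E/R$ on $B(o,9R)$. By Korn's inequality, there is an affine field $a$ with skew-symmetric linear part such that
\[
 \int_{B(o,9R)}|U-a|^2\lesssim R^dE^2 .
\]
On this ball $|U|\le C\cE^{1/2}\lesssim E^{1/2}$. Hence $|a(y)|\lesssim E^{1/2}(1+|y-o|/R)$ for all $y$.

\smallskip
\emph{Step 4: conclusion.} Apply Proposition~\ref{Linear} on $\lesssim1$ balls of radius $r$ covering $B(o,3R)$. By Steps 2 and 3,
\[
 \sum_{\lambda\in B(o,3R)}|u-a|^2\lesssim R^dE^{1+b}.
\]
Let $\tau$ be the time-one map of the flow of $a$. It is an isometry, and $|\tau y-y-a(y)|\lesssim E/R$ on $B(o,3R)$. A node of $\lambda+\Omega$ is at distance at most
\[
 |u(\lambda)-a(\lambda)|+C\eps(\lambda)+|\tau\lambda-\lambda-a(\lambda)|
\]
from $\tau\Lambda$. Thus $\Exc(o,2R,\tau\Lambda)\lesssim R^{-(1+b)/2}$, and $|\tau y-y|\lesssim R^{-1/4}$ on $B(o,R)$. The proposition follows for $\eta$ small and $R_0$ large.
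\end{proof}

\begin{proof}[Proof of Theorem (Flat space)]
We first find one copy of $\Lambda$ which is close to $\mu$ on all large balls, and then show that it is equal to $\mu$.

\smallskip
\emph{A common limit.} By Lemma~\ref{Compact}(i), there is $\ell$ such that each $\ell$-calm node $o$ satisfies $\Exc(o,R_0,L_0)\le R_0^{-1/2}$ for some copy $L_0$. Iterate Proposition~\ref{Step} with $R=2^iR_0$. The displacements of the successive isometries decrease geometrically. So the copies converge to a copy $L_o$, and
\[
 \Exc(o,R,L_o)\le CR^{-2/5}\qquad\text{for all }R\ge R_0 .
\]

The copy $L_o$ does not depend on $o$. Indeed, assume that $L_o=\Lambda$ and that $L_{o'}=y'+L'$, with $L'$ a lattice. By (4), the function $\lambda\mapsto\dist(\lambda,L_{o'})^2$ has mean value $0$ on $\Lambda$. For $\xi\in L'$, the function $\lambda\mapsto e^{2\pi i\xi\cdot(\lambda-y')}$ then has mean value $1$. It is a multiple of a character, so it is identically $1$. Hence $\Lambda\subset L_{o'}$, and the two copies are equal.

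Assume from now on that this common copy is $\Lambda$. Let $\cE^*(r)=\sup_z\cE(z)$, computed at scale $r$. It is comparable to the supremum of $\Exc(z,r,\Lambda)$ over $z$. Every ball of some fixed radius contains an $\ell$-calm node. Therefore
\[
 \cE^*(r)\le Cr^{-2/5},\qquad\cE^*(s)\le C\cE^*(r)\quad\text{for }s\ge r. \tag{9}
\]
If all nodes lie in $\Lambda$, then $\mu=\mu_\Lambda$, as in the proof of Lemma~\ref{Compact}(ii). Suppose that some node does not. Then $\cE^*(r)\ge c_\mu r^{-d}$ with $c_\mu>0$. We derive a contradiction for large $r$, writing $\cE^*$ for $\cE^*(r)$.

\smallskip
\emph{The smoothed displacement is of second order.} We claim that
\[
 |U|+r|\nabla U|\le C\,\cE^*\log r\qquad\text{everywhere}. \tag{10}
\]
Each quantity on the left is bounded by terms $|\sum_\lambda h(\lambda)u(\lambda)|$, where $h=r^{-d}H((\cdot-z)/r)$ and $H$ is a fixed Schwartz function with spectrum in $B_1$. Decompose $h$ by a smooth partition of unity in frequency into $O(\log r)$ pieces. Each piece has the form $h_s=s^{-d}H_s((\cdot-z)/s)$, with $s\ge r$ and $H_s$ in a bounded set of Schwartz functions. For one piece, $s\ge r^{5d+5}$. Each of the others has spectrum in a set
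\[
 \bigl\{k:\ 0<|k|\le2/s,\ \ \bigl|k/|k|+p\bigr|\le\tfrac1{10}\bigr\},\qquad|p|=1 .
\]

The first piece contributes at most $C\cE^*(s)^{1/2}\le Cr^{-d-1}\le C\cE^*$. For one of the others, let $v\in V$ satisfy $v\cdot p>\frac25\rho$, and let $\theta=2\pi v\cdot y$. Both $h_s$ and $e^{i\theta}h_s$ have integral $0$ and spectrum in $B_\rho$. So $\int(1-e^{i\theta})h_s\,d\mu=0$, and
\[
 \Bigl|\int h_s\sin\theta\,d\mu\Bigr|\le\int|h_s|\,(1-\cos\theta)\,d\mu\le C\cE^*(s).
\]
By (3), (4) and (9), $|v\cdot\sum_\lambda h_su|\le C\cE^*$. By Lemma~\ref{Caps}(i), $|\sum_\lambda h_su|\le C\cE^*$. This proves (10).

\smallskip
\emph{The contradiction.} By Proposition~\ref{LPlocal} and (10), Proposition~\ref{Defects} applies at every centre, with $\cD=C\cE^*\log r\le r^{-1/3}$. Taking $\eta=b/5$ there, we get, uniformly in $z$ as $r\to\infty$,
\[
 \sum_\lambda\omega\,\eps=o(r^d\cE^*).
\]
Proposition~\ref{Linear} with $a=0$, together with (10), then gives $\sum_{\lambda\in B(z,r)}|u|^2=o(r^d\cE^*)$. But $\int_{\lambda+\Omega}D^2d\mu\le C(|u(\lambda)|^2+\eps(\lambda))$. Hence $\cE^*=o(\cE^*)$, which is absurd.
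\end{proof}

\section{Application to spheres}\label{SectSpheres}

Suppose that Theorem (Spheres) is false. By Proposition~\ref{LPlimit}, there are cubature formulas $(X_j,W_j)$ of strengths $t_j\to\infty$ such that
\[
 \limsup_j\frac{1/\min W_j}{\bL(t_j)}\le1 .
\]
Dilate the $j$th sphere to the radius $R_j$ for which its volume is $1/\min W_j$. Then $R_j\to\infty$, and $\liminf t_j/(2\pi R_j)\ge\rho$. Give the nodes the weights $W_j/\min W_j\ge1$. The resulting measure $\mu_j$ agrees with the Riemannian volume on polynomials of degree at most $t_j$.

\begin{Lemma}\label{Blowup}
Choose any point $o_j$ on the $j$th sphere, and view $\mu_j$ in exponential coordinates at $o_j$. Then a subsequence converges vaguely to a flat formula.
\end{Lemma}

\begin{proof}
Let $s>0$ be small and $m=\lfloor sR_j\rfloor$. Let $\vartheta$ be the angular distance to $o_j$, and
\[
 q_j=\Bigl(\frac{\sin(m\vartheta/2)}{m\sin(\vartheta/2)}\Bigr)^{2d}.
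\]
This is a nonnegative polynomial of degree at most $dsR_j$. It is bounded by $C_s(1+R_j\vartheta)^{-2d}$, and it tends locally uniformly to $q_s(y)=\bigl(\sin(s|y|/2)/(s|y|/2)\bigr)^{2d}$. Integrating $q_j$ and its rotates shows that the $\mu_j$ have uniformly bounded mass in unit balls. So a subsequence converges to a measure $\mu$, which is a sum of atoms of weight at least $1$.

Let $0<|\xi|<\rho-ds/(2\pi)$. Write a point of the sphere as $R_j(x_0,x')$, with $x_0$ along $o_j$, and put
\[
 P_j=\Bigl(x_0+i\,\frac{\xi}{|\xi|}\cdot x'\Bigr)^{\lfloor2\pi|\xi|R_j\rfloor}.
\]
Then $|P_j|\le1$, and $P_j$ tends locally uniformly to $e^{2\pi i\xi\cdot y}$. For large $j$, the degree of $P_jq_j$ is at most $t_j$. In the limit,
\[
 \int e^{2\pi i\xi\cdot y}q_s\,d\mu=\int e^{2\pi i\xi\cdot y}q_s\,dy .
\]
Let $h$ be a Schwartz function with spectrum in $B_\rho$. For small $s$, integration against $\hat h(\xi)$ gives $\int hq_s\,d\mu=\int hq_s\,dy$. Letting $s\to0$, we obtain (FF).
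\end{proof}

\begin{proof}[Proof of Theorem (Spheres)]
By Lemma~\ref{Blowup} and Theorem (Flat space), all local limits are copies of $\Lambda$, whatever the points $o_j$. Recall that all weights are at least $1$. So, for one large $j$, the following holds at \emph{every} point $o$ of the sphere. In exponential coordinates at $o$, the nodes lying in $B_{10}$ are within $10^{-2}$ of a copy $L$ of $\Lambda$, and each point of $L\cap B_9$ is that close to exactly one node.

Consider the differences $y'-y$ of nodes in $B_8$ whose length is within $\frac1{10}$ of $\rho$. They form $|V|$ well separated small clusters in the tangent space at $o$, one around each minimal vector of $L$. Take the mean of each cluster with the weights $(8-|y|)(8-|y'|)$. We obtain $|V|$ distinct nonzero tangent vectors at $o$, and this unordered set depends continuously on $o$.

These vectors form a finite covering space of the sphere. The sphere is simply connected, so the covering has a section. This section is a continuous tangent vector field without zeros, which is impossible since $d$ is even.
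\end{proof}

\end{document}
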